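\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}

\title{A short proof of the random Tur\'an theorem\\ for linear even cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ex(G_{n,p}^{(r)},C_{2\ell}^{(r)})$ be the largest size of a subgraph of the random $r$-uniform hypergraph with no linear cycle of length $2\ell$. Mubayi and Yepremyan bounded this quantity by combining the hypergraph container theorem, the balanced supersaturation theorem of Morris and Saxton, and a regularization of codegrees. We give a short, self-contained proof of their theorem in which the error factor is $O((\log n)^2)$. It also gives the later sharp bound for $r\ge4$.

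The containers come from the shortest vector in a convex set, and balanced supersaturation is replaced by an estimate for closed walks of a reversible Markov chain.
\end{abstract}

\section{Introduction}

For $r$-uniform hypergraphs ($r$-graphs) $G$ and $H$, let $\ex(G,H)$ be the largest number of edges in a subgraph of $G$ containing no copy of $H$. A complete host $G$ gives the classical Tur\'an problem. Here the host is $G_{n,p}^{(r)}$, in which each $r$-subset of $[n]$ is an edge with probability $p=p(n)$, independently of the others. The forbidden hypergraph is the linear cycle $C_{2\ell}^{(r)}$, formed by enlarging the edges of the graph cycle $C_{2\ell}$ with pairwise disjoint sets of $r-2$ new vertices. We write a.a.s.\ for ``with probability tending to $1$ as $n\to\infty$''.

Tur\'an problems in random graphs go back to Babai, Simonovits and Spencer~\cite{BSS}. For non-bipartite $H$ the asymptotic answer was found by Conlon and Gowers~\cite{CG} and by Schacht~\cite{S}. Much less is known for bipartite $H$. For even cycles, work of Haxell, Kohayakawa and \L uczak~\cite{HKL} and of Kohayakawa, Kreuter and Steger~\cite{KKS} was followed by this theorem, which we quote only for comparison.

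\begin{theorem}[Morris and Saxton~\cite{MS}]
For each $\ell\ge2$ there is a constant $C$ such that a.a.s.
\[
\ex(G^{(2)}_{n,p},C_{2\ell})\le
\begin{cases}
Cn^{1+1/(2\ell-1)}(\log n)^2,&\text{if }p\le n^{-(\ell-1)/(2\ell-1)}(\log n)^{2\ell},\\
Cp^{1/\ell}n^{1+1/\ell},&\text{for larger }p.
\end{cases}
\]
\end{theorem}

For $r\ge3$, the hypergraphs with no linear cycle of a given length were counted in~\cite{MW,BNS,FMS}. Mubayi and Yepremyan~\cite{MY} then obtained a bound on $\ex(G_{n,p}^{(r)},C_{2\ell}^{(r)})$ that is sharp up to logarithmic factors outside a short interval of $p$. That interval was closed for $r\ge4$ by the same authors~\cite{MY2} and by Nie~\cite{Nie}, who also narrowed it for $r=3$. Nie and Spiro~\cite{NS} extended the methods to general expansions.

These proofs all rest on two substantial theorems. One is the container theorem of Balogh, Morris and Samotij~\cite{BMS} and Saxton and Thomason~\cite{ST}. The other is balanced supersaturation for graph cycles, due to Morris and Saxton~\cite{MS} and approached differently by Jiang and Longbrake~\cite{JL}. A balanced family of graph cycles is lifted to the hypergraph after a dyadic regularization of codegrees.

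The proof below quotes neither theorem, constructs no balanced family and has no dyadic decomposition. Its only outside ingredients are the nearest-point property of convex sets and the spectral theorem for symmetric matrices.

\section{Main result}

\begin{theorem}\label{thm:main}
Let $r\ge3$ and $\ell\ge2$, and put $p_0=n^{-(r-2)}$ and $p_1=n^{-(r-2)+\frac1{2\ell-2}}$. There is $C=C(r,\ell)$ such that for every $p=p(n)$, a.a.s.
\[
\ex\left(G_{n,p}^{(r)},C_{2\ell}^{(r)}\right)\le C(\log n)^2\cdot
\begin{cases}
n^{1+\frac1{2\ell-1}},&\text{if }p\le p_0,\\
p^{\frac1{2\ell-1}}\,n^{1+\frac{r-1}{2\ell-1}},&\text{if }p_0\le p\le p_1,\\
pn^{r-1},&\text{if }p\ge p_1.
\end{cases}
\]
If $r\ge4$, then a.a.s.\ we also have
\begin{equation}\label{eq:four}
\ex\left(G_{n,p}^{(r)},C_{2\ell}^{(r)}\right)\le C\left(pn^{r-1}+n^{1+\frac1{2\ell-1}}(\log n)^2\right).
\end{equation}
\end{theorem}

The last two cases are the main theorem of~\cite{MY}. Neighbouring expressions agree at $p_0$ and at $p_1$, so moving these endpoints by polylogarithmic factors changes the bound only by such factors. Thus Theorem~\ref{thm:main} covers the whole range treated in~\cite{MY}, with errors $O(\log\log n/\log n)$ in the exponents.

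Inequality~\eqref{eq:four} recovers the result of~\cite{MY2,Nie} for $r\ge4$. For $p\ge n^{-(r-1)+1/(2\ell-1)}$ it matches the lower bounds of~\cite{MY} up to logarithmic factors.

\section{Notation}

Fix $r\ge3$ and $\ell\ge2$, and put $k=2\ell$. Constants in $O(\cdot)$ depend only on $r$ and $\ell$, and logarithms are natural unless a base is shown. An $r$-graph $G$ is identified with its edge set, so it has $|G|$ edges. For distinct vertices $x,y$, we write $\deg_G(x,y)$ for the number of edges containing both.

Let $b>0$. A family $\cT$ of nonempty sets is \emph{$b$-sparse} if, for every $j\ge1$, each element lies in fewer than $b^{j-1}$ members of $\cT$ of size $j$. Taking $j=1$ shows that $\cT$ contains no singleton. A set is \emph{$\cF$-free} if it contains no member of the family $\cF$.

\section{Tools}

We need one tool, which we prove in full. Its statement is a variant of a container lemma of Campos and Samotij~\cite[Theorem~A]{CS}; see also~\cite{CPP} on containers and fractional covers. Euclidean norms were used to build containers by Balogh and Samotij~\cite{BS}, and other short proofs of container theorems appear in~\cite{BDTT,NP}.

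\begin{lemma}\label{lem:cont}
Let $\cF$ be a family of $k$-subsets of a finite set $X$, and let $b>0$. There is a collection of at most $(|X|+1)^{4^k|X|/b}$ subsets of $X$, called containers, such that
\begin{itemize}
\item[(i)] each $\cF$-free subset of $X$ lies in a container;
\item[(ii)] each container $A$ has a $b$-sparse family $\cT$ of subsets such that every $F\in\cF$ with $F\subseteq A$ contains a member of $\cT$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\eps=4^{-k}$. Give the real functions on the subsets of $X$ the Euclidean norm
\[
\|f\|^2=\sum_{T\subseteq X}b^{-|T|}f(T)^2.
\]
For an $\cF$-free set $S$, let $K_S$ consist of the functions $f$ that vanish on $\emptyset$ and on all sets meeting $S$, and satisfy
\begin{equation}\label{eq:cover}
\sum_{T\subseteq F}f(T)\ge1\qquad\text{for all }F\in\cF.
\end{equation}
The set $K_S$ is closed and convex, and it contains the indicator function of the singletons outside $S$. So it has a unique shortest vector $f_S$, and $\|f_S\|^2\le|X|/b$. The containers are the sets
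\[
A_S=\Big\{e\in X:\ \sum_{T\ni e}b^{-|T|}f_S(T)^2\le\eps/b\Big\},
\]
where $S$ is $\cF$-free and $|S|\le|X|/(\eps b)$. Their number is at most as stated.

For (ii), take $\cT=\{T\subseteq A_S:f_S(T)>2^{-k}\}$. Each $F\in\cF$ has $2^k-1$ nonempty subsets, so by~\eqref{eq:cover} it contains a member of $\cT$ whenever $F\subseteq A_S$. A member of size $j$ contributes more than $\eps b^{-j}$ to the sum defining $A_S$. Hence each $e\in A_S$ lies in fewer than $b^{j-1}$ such members.

For (i), let $I$ be $\cF$-free, and choose $S\subseteq I$ to maximize $\|f_S\|^2-\eps|S|$. Comparison with the empty set gives $\eps|S|\le\|f_S\|^2\le|X|/b$, so $A_S$ is a container. Clearly $S\subseteq A_S$. Let $e\in I\setminus S$, and write $f=f_S$ and $g=f_{S\cup\{e\}}$. Since $g\in K_S$ and $f$ is the shortest vector of this convex set, $\langle f,g-f\rangle\ge0$. Together with the choice of $S$, this gives
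\[
\|g-f\|^2\le\|g\|^2-\|f\|^2\le\eps.
\]
Define a function $f'$ by
\[
f'(T)=f(T),\qquad f'(T\cup\{e\})=g(T)-f(T)\qquad\text{for all }T\not\ni e.
\]
It vanishes on $\emptyset$ and on the sets meeting $S$. Its sum over the subsets of $F\in\cF$ equals that of $f$ if $e\notin F$, and that of $g$ if $e\in F$. Thus $f'\in K_S$, and so $\|f\|\le\|f'\|$. Cancelling the terms with $e\notin T$ leaves
\[
\sum_{T\ni e}b^{-|T|}f(T)^2\le\sum_{T\not\ni e}b^{-|T|-1}\big(g(T)-f(T)\big)^2\le\eps/b.
\]
Therefore $e\in A_S$, and $I\subseteq A_S$.
\end{proof}

\section{Proofs}

By Lemma~\ref{lem:cont}(ii), a container must be small if every large $r$-graph has a cycle that avoids any given sparse family. We prove this first, then iterate the lemma, and finish with a union bound. The last two steps are standard~\cite{MS,MY}.

As in~\cite{MY}, we find the cycle among the pairs covered by edges, and use large codegrees to keep its edges apart. Degree-normalized closed walks were used by Janzer and Sudakov~\cite{JS} and by Kim, Lee, Liu and Tran~\cite{KLLT}. Case~2 of Claim~\ref{cl:bad} adapts an argument of Janzer~\cite{J}.

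Throughout this section $L$ is a large constant, and
\begin{equation}\label{eq:par}
n^{\frac1{2\ell-1}}\le d\le n^{\frac1{2\ell-2}},\qquad
\Delta=\frac{Ln}{d^{\ell-1}},\qquad
M=Ln^{r-1}+2n\Delta^{r-1}.
\end{equation}
Note that $\Delta^2\ge L^2n$.

\begin{theorem}\label{thm:cycle}
The following holds if $L=L(r,\ell)$ is large enough. Let $G$ be an $r$-graph on $[n]$ with $|G|\ge M$, and let $\cT$ be a $b$-sparse family of sets of edges of $G$, where $b\le|G|/(2L^2nd)$. Then $G$ has a $\cT$-free copy of $C_{2\ell}^{(r)}$.
\end{theorem}

\begin{proof}
In this proof the implied constants do not depend on $L$. Put $D=|G|/(2n)$, so that $b\le D/(L^2d)$.

\medskip\noindent\textbf{Choosing a subgraph.}
For $H\subseteq G$ and distinct vertices $x,y$, define
\[
a(x,y)=\min\{\deg_H(x,y),\,D/\Delta\},\qquad a(x,x)=0,\qquad a(x)=\sum_y a(x,y).
\]
Start with $H=G$ and apply the following two rules for as long as possible, updating $a$ each time.
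\begin{itemize}
\item If $0<\deg_H(x,y)<Ln^{r-3}$, delete the edges containing both $x$ and $y$.
\item If $0<a(x)<D$, delete the edges containing $x$.
\end{itemize}
When the second rule applies to $x$, fewer than $\Delta$ vertices $y$ have $\deg_H(x,y)\ge D/\Delta$. At most $\Delta^{r-1}$ edges consist of $x$ and such vertices. Every other edge at $x$ contains a vertex $y\ne x$ with $\deg_H(x,y)=a(x,y)$, so there are at most $a(x)<D$ of them. Each pair and each vertex is treated at most once. Hence the total number of deleted edges is less than
\[
\tfrac12Ln^{r-1}+n(\Delta^{r-1}+D)=\tfrac12M+\tfrac12|G|\le|G|.
\]
The final $H$ is therefore nonempty. Discard its isolated vertices. Now $a(x)\ge D$ for every vertex $x$, and every positive codegree is at least $Ln^{r-3}$.

\medskip\noindent\textbf{Weighting the walks.}
Let $P(x,y)=a(x,y)/a(x)$, a stochastic matrix indexed by the vertices of $H$. A \emph{step} is a triple $(x,e,y)$ in which $x$ and $y$ are distinct vertices of an edge $e\in H$. Its \emph{weight} is $P(x,y)/\deg_H(x,y)$. A \emph{walk} is a sequence $x_0,e_1,x_1,\dots,e_t,x_t$ of consecutive steps, and its weight is the product of their weights. The walks of length $t$ from $x$ to $y$ have total weight $P^t(x,y)$. We use three properties.
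\begin{itemize}
\item[(P1)] Every step has weight at most $1/D$.
\item[(P2)] $P^t(x,y)\le1/\Delta$ for all $t\ge1$.
\item[(P3)] $a(x)P^t(x,y)=a(y)P^t(y,x)$ for all $t\ge1$, and the eigenvalues of $P$ are real.
\end{itemize}
Indeed, (P1) and the case $t=1$ of (P2) follow from the definition of $a$ and from $a(x)\ge D$. Each entry of $P^t$ is an average of entries of $P$, which gives (P2) in general. Finally, (P3) holds because $P$ is conjugate, by a diagonal matrix, to the symmetric matrix with entries $a(x,y)/\sqrt{a(x)a(y)}$.

A \emph{tour} is a walk of length $k=2\ell$ with $x_k=x_0$. Its positions are read modulo $k$, and rotating it preserves its weight. The total weight of all tours is $h=\tr P^{2\ell}$. We will show that the tours which fail to give the required cycle have weight $O(h/L)$.

\begin{claim}\label{cl:trace}
We have $h\ge1$, and $\tr P^{2\ell-2i}\le2d^ih$ for $1\le i<\ell$.
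\end{claim}

\begin{proof}
The eigenvalues of $P$ are real and one of them is $1$, so $h\ge1$. Considering $\lambda^2\ge1/d$ and $\lambda^2<1/d$ separately shows that every real $\lambda$ satisfies
\[
\lambda^{2\ell-2i}\le d^i\big(\lambda^{2\ell}+d^{-(\ell-1)}\lambda^2\big).
\]
Sum this over the eigenvalues, and use $\tr P^2\le n/\Delta\le d^{\ell-1}$, which follows from (P2).
\end{proof}

Call a tour \emph{proper} if $x_1,\dots,x_k$ are distinct, and the sets $e_s\setminus\{x_{s-1},x_s\}$ are disjoint from each other and from $\{x_1,\dots,x_k\}$. The edges of a proper tour form a copy of $C_{2\ell}^{(r)}$.

\begin{claim}\label{cl:proper}
The tours that are not proper have total weight $O(h/L)$.
\end{claim}

\begin{proof}
For $1\le t<k$, the tours with $x_s=x_{s+t}$ have weight
\[
\sum_xP^t(x,x)P^{k-t}(x,x)\le n/\Delta^2\le h/L.
\]
Now fix distinct $x_1,\dots,x_k$, and choose a tour with this vertex sequence with probability proportional to its weight. The edges $e_s$ are independent, and $e_s$ is uniform among the at least $Ln^{r-3}$ edges containing $x_{s-1}$ and $x_s$. Any third vertex lies in at most $n^{r-3}$ of these. So $e_s\setminus\{x_{s-1},x_s\}$ meets $\{x_1,\dots,x_k\}\cup e_1\cup\dots\cup e_{s-1}$ with probability at most $kr/L$. Summing over $s$ proves the claim.
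\end{proof}

For nonempty $J\subseteq\mathbb Z_k$, call a proper tour \emph{$J$-bad} if $\{e_s:s\in J\}\in\cT$.

\begin{claim}\label{cl:bad}
For each $J$, the $J$-bad tours have total weight $O(h/L)$.
\end{claim}

\begin{proof}
Let $j=|J|$. Since $\cT$ has no singletons, we may assume $j\ge2$. Let $q$ be the number of gaps of $J$, that is, of maximal cyclic intervals in $\mathbb Z_k\setminus J$.

\medskip\noindent\emph{Case 1: $q\ne1$ or $j\ge\ell$.}
Here $d^{j-1}\Delta^q\ge n$. Indeed, by~\eqref{eq:par} this follows from $d^{2\ell-1}\ge n$ if $q=0$, from $d^{\ell-1}\Delta\ge n$ if $q=1$, and from $\Delta^2\ge n$ if $q\ge2$.

The family $\cT$ has at most $|G|b^{j-1}=2nDb^{j-1}$ members of size $j$. Each gives $O(1)$ choices for the steps in the positions of $J$. These steps contribute a factor of at most $D^{-j}$ by (P1). Summing over the ways to fill a gap contributes at most $1/\Delta$ by (P2). The total weight is thus
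\[
O\big(nDb^{j-1}D^{-j}\Delta^{-q}\big)=O\Big(\frac{n}{(L^2d)^{j-1}\Delta^q}\Big)=O(L^{-2})=O(h/L).
\]

\noindent\emph{Case 2: $q=1$ and $j<\ell$.}
Put $i=j-1$, and rotate so that $J=\{\ell,\dots,\ell+i\}$. Cut a $J$-bad tour at $z=x_0$, $u=x_\ell$ and $v=x_{\ell+i}$. This gives walks $W_1,W_2,W_3$ of lengths $\ell$, $i$ and $\ell-i$. Since $W_1$ determines $e_\ell$ and $\cT$ is $b$-sparse, each $W_1$ leaves $O(b^i)$ choices for $W_2$. By (P1), these have total weight $O(b^iD^{-i})=O(L^{-2}d^{-i})$.

First consider the $J$-bad tours for which
\begin{equation}\label{eq:split}
P^{\ell-i}(v,z)\le Ld^iP^\ell(u,z).
\end{equation}
Summing over $W_3$, then $W_2$, then $W_1$, bounds their weight by
\[
\sum_{z,u}P^\ell(z,u)\cdot O(L^{-2}d^{-i})\cdot Ld^iP^\ell(u,z)=O(h/L).
\]
Next consider all tours for which~\eqref{eq:split} fails. By (P3), those with given $z,u,v$ have weight
\begin{align*}
P^\ell(z,u)P^i(u,v)P^{\ell-i}(v,z)
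&=P^\ell(u,z)P^i(v,u)P^{\ell-i}(z,v)\\
&\le\frac1{Ld^i}\,P^{\ell-i}(v,z)P^i(v,u)P^{\ell-i}(z,v).
\end{align*}
As $\sum_uP^i(v,u)=1$, their total weight is at most $\tr P^{2\ell-2i}/(Ld^i)$. By Claim~\ref{cl:trace}, this is at most $2h/L$.
\end{proof}

There are fewer than $2^k$ sets $J$. So for large $L$, the tours counted in Claims~\ref{cl:proper} and~\ref{cl:bad} have total weight less than $h$. Any remaining tour gives a $\cT$-free copy of $C_{2\ell}^{(r)}$.
\end{proof}

From now on $L=L(r,\ell)$ is fixed as in Theorem~\ref{thm:cycle}.

\begin{theorem}\label{thm:count}
For $d$ and $M$ as in~\eqref{eq:par}, there is a family $\cG$ of $r$-graphs on $[n]$, each with at most $2M$ edges, such that $\log|\cG|=O(nd(\log n)^2)$ and every $C_{2\ell}^{(r)}$-free $r$-graph on $[n]$ lies in a member of $\cG$.
\end{theorem}

\begin{proof}
Suppose $G$ is an $r$-graph on $[n]$ with $|G|>2M$. Apply Lemma~\ref{lem:cont} with $X=G$, with $\cF$ the family of copies of $C_{2\ell}^{(r)}$ in $G$, and with $b=|G|/(4L^2nd)$. This gives $\exp(O(nd\log n))$ containers. If a container $A$ had $|A|\ge|G|/2$, then $|A|\ge M$ and $b\le|A|/(2L^2nd)$, so Theorem~\ref{thm:cycle} would contradict Lemma~\ref{lem:cont}(ii). Hence every container has fewer than $|G|/2$ edges.

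Begin with the complete $r$-graph. In each round, replace every current $r$-graph that has more than $2M$ edges by its containers. Each $C_{2\ell}^{(r)}$-free $r$-graph stays inside some current $r$-graph. The process stops within $\lceil r\log_2n\rceil$ rounds, and each round multiplies the size of the family by at most $\exp(O(nd\log n))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d$ be as in~\eqref{eq:par}, take $\cG$ from Theorem~\ref{thm:count}, and put $m=\lceil18pM+\log|\cG|+n\rceil$. The probability that some member of $\cG$ contains $m$ edges of $G_{n,p}^{(r)}$ is at most
\[
\sum_{G\in\cG}\binom{|G|}{m}p^m\le|\cG|\Big(\frac{6pM}{m}\Big)^m\le|\cG|\,3^{-m}\le3^{-n}.
\]
Therefore a.a.s.
\begin{equation}\label{eq:final}
\ex\left(G_{n,p}^{(r)},C_{2\ell}^{(r)}\right)<m=O\Big(pn^{r-1}+\frac{pn^r}{d^{(r-1)(\ell-1)}}+nd(\log n)^2\Big).
\end{equation}
It remains to choose $d$. Since $r\ge3$ and $d^{2\ell-2}\le n$, each of the first two terms on the right is at most $pn^r/d^{2\ell-2}$.

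If $p\le p_1$, take $d=\max\{n,\,pn^{r-1}\}^{1/(2\ell-1)}$, which lies in the range~\eqref{eq:par}. Then $pn^r/d^{2\ell-2}\le nd$, so the bound is $O(nd(\log n)^2)$. This gives the first two cases of the theorem.

If $p\ge p_1$, take $d=n^{1/(2\ell-2)}$. Then $pn^r/d^{2\ell-2}=pn^{r-1}$ and $nd\le pn^{r-1}$, which gives the third case.

Finally, if $r\ge4$, then $(r-1)(\ell-1)\ge3\ell-3\ge2\ell-1$. With $d=n^{1/(2\ell-1)}$, the middle term of~\eqref{eq:final} is at most $pn^{r-1}$, and~\eqref{eq:four} follows.
\end{proof}

\section{Concluding remarks}

The middle term of~\eqref{eq:final} comes from the $\Delta^{r-1}$ edges that may be lost when a vertex is deleted in the proof of Theorem~\ref{thm:cycle}. It is harmless for $r\ge4$, and it accounts for the gap between Theorem~\ref{thm:main} and the known lower bounds for $r=3$.

In that gap Nie~\cite{Nie} has a stronger bound, which uses a second construction of cycles when codegrees are large. We do not recover it here. The argument also leaves open the conjecture of Mubayi and Yepremyan~\cite{MY} that a.a.s.\ $\ex(G_{n,p}^{(3)},C_4^{(3)})=n^{4/3+o(1)}$ throughout $n^{-5/3}\le p\le n^{-2/3}$.

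\end{document}
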